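\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage{hyperref}

\title{Homotopy Theory of History-Preserving Bisimulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{55U35,55Q05,57M10,68Q85}
\keywords{precubical set, higher dimensional transition system, bisimulation, execution space, covering, full abstraction}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\de}{\partial}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sy}{\mathbin{\|}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Ho}{Ho}

\begin{document}

\begin{abstract}
  We give a homotopical interpretation of bisimulation for the labelled
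  symmetric precubical sets in which a cube is determined by one of its
  maximal edge paths. This class contains Cattani--Sassone higher
  dimensional transition systems, Petri nets and event structures. Two
  runs related by a history-preserving bisimulation have execution
  spaces with a common covering, so the higher homotopy groups of
  execution spaces are bisimulation invariants. For finite systems, a
  homotopy invariant is preserved by bisimulation if and only if it is
  preserved by finite coverings. Conversely, history-preserving
  bisimilarity can be recovered from topology: it is the coarsest
  congruence for the synchronized product which respects interleaving
  bisimulation and the asphericity of execution spaces. Hereditary
  history-preserving bisimilarity amounts to a span of functional
  bisimulations inducing Serre fibrations. On the other hand, neither
  equivalence is the relation of weak equivalence of a model structure.
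\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Two ways of studying a higher dimensional automaton.}
In a higher dimensional automaton (HDA), an $n$-cube stands for $n$
actions which are in progress simultaneously \cite{Pratt,vG}. One way
to study HDA is behavioural: two of them are identified when each can
match the moves of the other. If the moves include rearranging the past
across cubes, one obtains van Glabbeek's history-preserving (hp)
bisimilarity. If they also include undoing the past, one obtains
hereditary history-preserving (hhp) bisimilarity.

The other way is topological: the executions of an HDA form a space,
and one computes its invariants. For example, suppose that $n$
processes use a resource which at most $n-1$ of them can hold at once.
The HDA is the boundary of the $n$-cube, and its complete executions
form, up to homotopy, the sphere $S^{n-2}$. Every finite connected
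complex occurs in a similar way \cite{ZPV}.

The two points of view do not match in an obvious manner. The processes
$a+a$ and $a$ are hhp-bisimilar, although their execution spaces do not
even have the same number of components. This paper determines which
part of the topology is behavioural, and shows that this part is enough
to recover hp-bisimilarity.

\subsection{Earlier work.}
The use of algebraic topology to study bisimulation goes back to
Goubault and Jensen \cite{GJ}. A homotopical interpretation of
bisimulation is the stated aim of Gaucher's work on the higher
dimensional transition systems of Cattani and Sassone \cite{CS}. He
related these systems to labelled symmetric precubical sets in
\cite{G1}, and studied model structures on both categories in
\cite{G2,G3}. As explained in \cite{G3}, the left determined structure
on transition systems has too few weak equivalences, while its
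localization at all bisimulations had resisted analysis.

Bisimulations have been described by open maps \cite{JNW,CS}, by the
lifting of directed paths \cite{Fahr}, by unfoldings \cite{FL}, and
recently by modal logics \cite{ZGZ}. On the topological side, natural
homology \cite{DGG} and Kahl's weak equivalence \cite{KahlW} provide
new equivalences defined from homology, and Ziemia\'nski gave
combinatorial models of all execution spaces \cite{Z1,Z2}. We know of
no earlier result deducing information about the higher homotopy of
execution spaces from hp-bisimilarity, or conversely.

\subsection{Presentation of the results.}
Call an HDA \emph{spiny} if each of its cubes is determined by any one
of its maximal edge paths. A \emph{run} $\rho$ of an HDA $X$ is an edge
path starting from the initial state, and $\PP(X,\rho)$ is its
connected component in the execution space. We prove the following for
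spiny HDA.

\begin{enumerate}
\item If $\rho$ and $\rho'$ are related by an hp-bisimulation, then
  $\PP(X,\rho)$ and $\PP(Y,\rho')$ have a common covering, which is
  finite when $X$ and $Y$ are finitely branching
  (Theorem~\ref{invariance}). In particular, the groups $\pi_n$ for
  $n\geq 2$ are bisimulation invariants.
\item Nothing more is invariant. A homotopy invariant of finite
  connected complexes is preserved by bisimulations if and only if it
  is preserved by finite coverings (Theorem~\ref{optimal}). Thus
  homology, the invariant most often used in this subject, is not
  preserved.
\item One bit of topological information determines hp-bisimilarity.
  There is a fixed system $U$ such that $X$ and $Y$ are hp-bisimilar if
  and only if $X\sy U$ and $Y\sy U$ have an ordinary bisimulation which
  respects the asphericity of execution spaces (Theorem~\ref{main}).
\item A functional bisimulation is history-preserving if and only if it
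  induces a Serre fibration of execution spaces, if and only if it
  induces isomorphisms on higher homotopy groups in every context
  (Theorem~\ref{whitehead}). Spans of such maps give exactly
  hhp-bisimilarity (Theorem~\ref{span}).
\end{enumerate}

There is no restriction on size or dimension in (3) and (4), and loops
and autoconcurrency are allowed. The main construction is the one
behind (3). After a run is finished, the context performs additional
events which can commute backwards through it. They trace a prescribed
path in the execution space, and a sphere at the end of this path
reveals whether a given cube is present there.

Two further results delimit the theory. Without spininess, the
execution space can be made contractible by an hhp-bisimulation
(Proposition~\ref{flexible}). And no model structure on HDA has a
relation of weak equivalence lying between hhp-bisimilarity and
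ordinary bisimilarity (Theorem~\ref{nogo}). So bisimulations do have a
homotopical meaning, but as fibrations.

\subsection*{Outline of the paper}
Sections~\ref{s-hda}, \ref{s-bisim} and \ref{s-exec} introduce spiny
HDA, bisimulations and execution spaces. Section~\ref{s-cover} shows
that bisimulations give coverings, and Section~\ref{s-real} that all
finite coverings arise in this way. Section~\ref{s-test} constructs the
contexts which are used in Section~\ref{s-main} to characterize
bisimulation. Section~\ref{s-model} deals with model structures.

\subsection*{Preliminaries}
A nonempty set of labels $\Sigma$ is fixed; all labels are visible. A
connected CW complex is \emph{aspherical} if $\pi_n$ vanishes for all
$n\geq 2$. This property is invariant under connected coverings. Posets
are identified with their order complexes. We use two facts from
\cite[1.3 and 1.6]{Quillen}. A monotone self-map $r$ with $r(c)\leq c$
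for all $c$ is homotopic to the identity. A monotone map $\phi:P\to Q$
is a homotopy equivalence if all the posets $\{c\mid \phi(c)\geq q\}$
are contractible.

\section{Spiny labelled symmetric precubical sets}
\label{s-hda}

The symmetry operators allow the directions of a cube to be indexed by
any finite set. A labelled symmetric precubical set $X$ in the sense of
\cite{G3} therefore consists of sets of cubes $X(A)$, functorial in the
bijections of finite sets $A$, of commuting face operators
$d^0_e,d^1_e:X(A)\to X(A\setminus\{e\})$ for $e\in A$, and of a
labelling $A\to\Sigma$ for each cube, compatible with bijections and
faces. We write $d^0_B$ and $d^1_B$ for iterated faces. A cube
$x\in X(A)$ starts at the vertex $d^0_Ax$ and ends at $d^1_Ax$.

\begin{defn}
  An {\rm HDA} is a labelled symmetric precubical set with a
  distinguished vertex, its {\rm root}. Maps preserve labels and roots.
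  An HDA is {\rm finitely branching} if finitely many edges start at
  each vertex.
\end{defn}

\begin{defn}
  The {\rm spine} of $x\in X(A)$ along an ordering $(e_1,\dots,e_k)$ of
  $A$ is the edge path whose $i$-th edge is
  $d^1_{\{e_1,\dots,e_{i-1}\}}d^0_{\{e_{i+1},\dots,e_k\}}x$. The HDA
  $X$ is {\rm spiny} if, for $k\geq 1$, two cubes of $X(A)$ with the
  same spine along the same ordering are equal.
\end{defn}

The word is borrowed from the analogous condition on symmetric
simplicial sets \cite{HL}. Spininess implies the \emph{HDA paradigm} of
\cite{G1,G3}, which says that a cube of dimension at least $2$ is
determined by its boundary. The usual models of concurrency are spiny.

\begin{enumerate}
\item In a Cattani--Sassone system \cite{CS,G1}, a cube is a transition
  $(\alpha,u_1,\dots,u_k,\beta)$, where $\alpha,\beta$ are states and
  the $u_i$ are actions. Its faces are given by the axiom of existence
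  and uniqueness of intermediate states. The spine records $\alpha$,
  $\beta$ and the $u_i$.
\item In a Petri net, a cube is a marking together with a family of
  transitions which are jointly enabled at it. The spine records these
  data.
\item For a labelled set $\E$, let $[0,1]^\E$ be the HDA with root
  $\varnothing$ which has, for any disjoint finite subsets $S,A$ of
  $\E$, one cube from $S$ to $S\cup A$ with directions $A$. Its
  sub-HDA are called \emph{sculptures}. They include the HDA of event
  structures and the subcomplexes of finite grids. A sculpture is a
  Cattani--Sassone system whose actions are elements of $\E$.
\end{enumerate}

\begin{defn}
  Let $X$ be an HDA over $\Sigma$ and $T$ an HDA over an alphabet
  containing $\Sigma$. A cube of the {\rm synchronized product}
  $X\sy T$ with directions $A$ is a pair $(x,t)$, where $t\in T(A)$,
  where $x\in X(B)$ for the set $B$ of directions of $t$ labelled in
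  $\Sigma$, and where $x$ and $t$ have the same labels on $B$. It is
  labelled like $t$. A face operator in a direction outside $B$ leaves
  $x$ unchanged.
\end{defn}

If $X$ and $T$ are spiny, so is $X\sy T$. If the alphabets are equal,
$X\sy T$ is the categorical product.

\section{History-preserving bisimulation}
\label{s-bisim}

\begin{defn}
  A {\rm run} is a finite sequence of consecutive edges starting at the
  root. Its {\rm word} is the sequence of its labels. A {\rm segment}
  of a run of length $n$ is an interval $I\subset\{1,\dots,n\}$. It is
  {\rm filled} if $|I|\leq 1$ or if the corresponding edges form the
  spine of a cube.
\end{defn}

\begin{defn}
  A {\rm bisimulation} between $X$ and $Y$ is a relation between their
  runs such that the empty runs are related, related runs have the same
  word, and every one-edge extension of one of two related runs is
  related to a one-edge extension of the other.
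\end{defn}

The existence of a bisimulation is ordinary, or interleaving,
bisimilarity of the $1$-skeleta.

Now let $X$ be spiny. If $\{i,i+1\}$ is filled in a run $\rho$, the
\emph{swap} $\rho s_i$ is obtained by replacing these two edges by the
other spine of their square. One has $\rho s_is_i=\rho$. A
\emph{gallery} is a word $\gamma$ in the letters $s_i$, and
$\rho\gamma$ is the result of performing the swaps from left to right,
when this is possible. We record that
\begin{equation}\label{stable}
  \parbox{0.85\textwidth}{if $\rho s_i$ is defined and $\{i,i+1\}$ is
  contained in $I$ or disjoint from $I$, then $I$ is filled in $\rho$
  if and only if it is filled in $\rho s_i$.}
\end{equation}
In the first case, spininess forces the square to be a face of the cube
filling $I$, so the swap only reorders the directions of that cube.

\begin{defn}
  Runs $\rho,\rho'$ of two spiny HDA have the {\rm same history},
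  written $\rho\equiv\rho'$, if they have the same word and if, for
  every gallery $\gamma$, either $\rho\gamma$ and $\rho'\gamma$ are
  both undefined, or both are defined and have the same filled
  segments.
\end{defn}

\begin{defn}\label{def-hp}
  A bisimulation $R$ between spiny HDA is an {\rm hp-bisimulation} if
  $(\rho,\rho')\in R$ implies that $\rho$ and $\rho'$ have the same
  filled segments and that $(\rho s_i,\rho's_i)\in R$ whenever these
  swaps are defined. It is an {\rm hhp-bisimulation} if it is also
  closed under deleting the last edges.
\end{defn}

\begin{prop}\label{inside}
  Every hp-bisimulation is contained in $\equiv$. Every bisimulation
  contained in $\equiv$ is contained in an hp-bisimulation.
\end{prop}

\begin{proof}
  The first assertion follows by induction on galleries. For the
  second, let $R\subset{\equiv}$ be a bisimulation, and take all pairs
  $(\rho\gamma,\rho'\gamma)$ with $(\rho,\rho')\in R$. They lie in
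  $\equiv$ and are stable under swaps. They form a bisimulation because
  swaps preserve the final vertex, and
  $(\rho\gamma)\epsilon=(\rho\epsilon)\gamma$ for every edge $\epsilon$
  starting there.
\end{proof}

A run of $X\sy T$ is a pair of runs $(\rho,\tau)$ such that the word of
$\rho$ is the $\Sigma$-part of the word of $\tau$. A segment is filled
in $(\rho,\tau)$ if and only if it is filled in $\tau$ and its
$\Sigma$-part is filled in $\rho$. A swap acts on $\rho$ only when it
exchanges two $\Sigma$-labelled edges. Hence
\begin{equation}\label{congr}
  \rho\equiv\rho'\quad\Longrightarrow\quad
  (\rho,\tau)\equiv(\rho',\tau).
\end{equation}

We must check that Definition~\ref{def-hp} gives the standard
equivalences of \cite{vG}, which are defined for all HDA; see
\cite{KahlS} for the symmetric setting. With named events, the
standard definition reads as follows.

A \emph{schedule} is a word $w_1\dots w_r$ without repetition in
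letters $e^+$ (start) and $e^-$ (termination), in which $e^-$ can only
occur after $e^+$. A \emph{path} with this schedule is a sequence of
cubes $x_0,\dots,x_r$, where $x_0$ is the root, $x_{j-1}=d^0_ex_j$ if
$w_j=e^+$, and $x_j=d^1_ex_{j-1}$ if $w_j=e^-$. Two paths are
\emph{$j$-adjacent} if their schedules differ by exchanging $w_j$ and
$w_{j+1}$ and their cubes agree except for $x_j$. An
\emph{hp-bisimulation of paths} relates the empty paths, relates only
paths with the same schedule and labels, and has the transfer property
in both directions for extension by one letter and for each
$j$-adjacency. It is \emph{hereditary} if it is closed under prefixes.

The exchange $e^-f^+\to f^+e^-$ requires the choice of a new cube. The
other exchanges between distinct events always have exactly one result;
we call them \emph{free}.

\begin{prop}\label{agree}
  Two spiny HDA have an hp-bisimulation (an hhp-bisimulation) if and
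  only if they have an hp-bisimulation of paths (a hereditary one).
\end{prop}

\begin{proof}
  For a path $p$, and for each letter $w_j=e^-$, take the edge of
  $x_{j-1}$ in direction $e$ which leaves its starting vertex. These
  edges form a run $\lin(p)$. Exchanging two terminations changes
  $\lin(p)$ by a swap whose position depends only on the schedule. The
  other exchanges leave $\lin(p)$ unchanged. Up to the names of events,
  $\lin$ identifies runs with the \emph{sequential} paths, those with
  schedule $e_1^+e_1^-\dots e_n^+e_n^-$.

  Given an hp-bisimulation of paths, restrict it to sequential paths.
  This gives a bisimulation, closed under prefixes in the hereditary
  case. Suppose that $\rho$ and $\rho'$ are related and that a segment
  of $\rho$ is filled by $x$. Exchanges of the form $e^-f^+\to f^+e^-$
  lead from $\rho$ to the path through $x$ which has schedule
  $e_1^+\dots e_k^+e_1^-\dots e_k^-$ on this segment. Transfer them to
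  $\rho'$. They do not change $\lin$, so they produce a cube filling
  the same segment of $\rho'$. When $k=2$, free exchanges then lead to
  $\rho s_i$ and $\rho's_i$, which are therefore related.

  Conversely, let $R$ be as in Definition~\ref{def-hp}. A
  \emph{completion} $\bar p$ of $p$ is obtained by terminating its
  active events in some order. Relate two paths $p,p'$ with the same
  schedule when $(\lin\bar p,\lin\bar p')\in R$, the same order being
  used for both. As $R$ is stable under swaps, the order is irrelevant
  and free exchanges preserve the relation. So does adding or deleting
  a final termination. If $R$ is hereditary, so does deleting a final
  $f^+$: terminate $f$ last. Two transfers remain.

  Suppose that $p$ is extended by $f^+$ and a cube $z$. Terminating $f$
  last gives a run $(\lin\bar p)\epsilon$ which ends with a spine of
  $z$. It is related to some $(\lin\bar p')\epsilon'$, which then ends
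  with a spine of a cube $z'$. By spininess, $d^0_fz'$ is the last cube
  of $p'$. This is the required extension.

  Suppose that $w_jw_{j+1}=e^-f^+$ is exchanged in $p$ by means of a
  cube $z$. Let $A$ be the set of directions of $x_j$. By free
  exchanges in $\bar p$ and $\bar p'$, bring the terminations of $A$,
  and then $f^-$, just after $f^+$. This does not alter the cubes up to
  position $j+1$. The edges $e,A,f$ are now consecutive in the first
  run and form a spine of $z$. So in the second run they form a spine
  of a cube $z'$. Comparing spines gives $d^0_fz'=x'_{j-1}$ and
  $d^1_ez'=x'_{j+1}$. Thus $z'$ performs the exchange in $p'$, and the
  new paths are related since $\lin$ has not changed.
\end{proof}

For HDA which are not spiny, hp- and hhp-bisimilarity will always refer
to paths.

\section{Execution spaces}
\label{s-exec}

We use the cube chains of Ziemia\'nski \cite{Z1,Z2}, with numbered
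events as in \cite{PZ}. A \emph{chain} of length $n$ in an HDA $X$ is
an ordered partition $(A_1,\dots,A_r)$ of $\{1,\dots,n\}$ into nonempty
blocks, together with cubes $x_i\in X(A_i)$ such that $x_1$ starts at
the root and $x_{i+1}$ starts where $x_i$ ends. Splitting a block into
$(B,C)$ replaces its cube $x$ by $(d^0_Cx,d^1_Bx)$. Put $c'\leq c$ if
$c'$ is obtained from $c$ by splittings. The chains below $c$
correspond to the refinements of its partition, that is, to the faces
of a product of permutohedra. So the chains are the cells of a regular
CW complex.

\begin{defn}
  This complex, with all lengths included, is the {\rm execution space}
  $\PP(X)$. Its vertices are the pairs $(\sigma,\rho)$, where $\rho$ is
  a run and $\sigma$ is a numbering of its edges. The connected
  component of $\rho$, numbered in increasing order, is denoted by
  $\PP(X,\rho)$. The run $\rho$ is {\rm aspherical} if $\PP(X,\rho)$
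  is.
\end{defn}

A map of HDA induces a cellular map which is a homeomorphism on each
closed cell.

\begin{rem}
  {\rm Let $X$ be freely generated by a precubical set $K$. The
  symmetric group acts freely on the chains of length $n$ by
  renumbering, and the quotient is the cube chain category of $K$ in
  that length. For fixed endpoints, the nerve of this category is
  weakly equivalent to the space of directed paths of $K$ \cite{Z2}.
  Thus $\PP(X,\rho)$ is, up to weak equivalence, a finite covering of
  the component of $\rho$ in the space of directed paths. The two have
  the same higher homotopy groups and commensurable fundamental
  groups.}
\end{rem}

\begin{nota}
  Suppose that $X$ has a map to some $[0,1]^\E$. The events of a chain
  then have names in $\E$, and the bijection between numbers and names
  is constant on each component. We forget the numbers, and write
  $\Ch(X;\alpha,\beta)$ for the complex of chains from a vertex
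  $\alpha$ to a vertex $\beta$. For a subcomplex $H$ of a finite cube,
  $\Ch(H)$ refers to the two extreme vertices of the cube.
\end{nota}

In this situation $\PP(X,\rho)$ is a component of such a complex. If
$F$ is a cube of dimension $k\geq 2$, then $\Ch(F)$ is a permutohedron
and $\Ch(\de F)$ is its boundary, a sphere $S^{k-2}$.

If $X$ is spiny, the cells containing a vertex $(\sigma,\rho)$
correspond bijectively to the decompositions of $\rho$ into consecutive
nonempty filled segments. In particular the edges of $\PP(X)$ are the
swaps, and the runs occurring in $\PP(X,\rho)$ are the $\rho\gamma$.

\begin{prop}\label{cover}
  Let $f:X\to Y$ be a map of spiny HDA and $\rho$ a run of $X$. The
  following are equivalent:
  \begin{enumerate}
  \item $\rho\equiv f(\rho)$;
  \item whenever $\rho\gamma$ is defined, every segment filled in
    $f(\rho\gamma)$ is filled in $\rho\gamma$;
  \item $\PP(X,\rho)\to\PP(Y,f(\rho))$ is a covering;
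  \item $\PP(X,\rho)\to\PP(Y,f(\rho))$ is a Serre fibration.
  \end{enumerate}
\end{prop}

\begin{proof}
  The map $f$ preserves filled segments and commutes with swaps. Hence
  (1) and (2) are equivalent, by induction on galleries. Condition (2)
  says that, for each vertex $v$ of $\PP(X,\rho)$, every cell
  containing $f(v)$ has a lift containing $v$. Such a lift is unique by
  spininess.

  Assume (2). Let $c$ be a cell with a vertex $v$, and let
  $q\geq f(c)$. The lift of $q$ through $v$ has a face over $f(c)$.
  This face contains $v$, so it is $c$. It follows that $f$ maps the
  poset of cells above $c$ isomorphically onto the poset of cells above
  $f(c)$. The same is always true for the cells below $c$. So $f$ is an
  isomorphism on the star of each vertex of the barycentric
  subdivision, which gives (3). Coverings are Serre fibrations.

  Assume (4), and let $q$ be a closed cell containing $f(v)$. Since $q$
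  is a ball, its inclusion lifts to a map sending $f(v)$ to $v$. The
  inverse image of the interior of $q$ is a topological sum of open
  cells, so the lift sends this interior into one of them. The closure
  of that cell contains $v$. This proves (2).
\end{proof}

\section{Bisimulations and coverings}
\label{s-cover}

\begin{thm}\label{invariance}
  Let $\rho,\rho'$ be runs of spiny HDA $X,Y$ with the same history,
  for instance two runs related by an hp-bisimulation. Then both maps
  \[\PP(X,\rho)\longleftarrow\PP\bigl(X\sy Y,(\rho,\rho')\bigr)
  \longrightarrow\PP(Y,\rho')\]
  are coverings. In particular,
  \[\pi_n\PP(X,\rho)\cong\pi_n\PP(Y,\rho')\quad\hbox{for all }n\geq2.\]
  If $X$ and $Y$ are finitely branching, the three complexes are finite
  and their fundamental groups are commensurable.
\end{thm}

\begin{proof}
  When it is defined, $(\rho,\rho')\gamma$ equals
  $(\rho\gamma,\rho'\gamma)$. A segment filled in one component is
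  filled in the other, hence in the pair. So both projections satisfy
  condition (2) of Proposition~\ref{cover}. A finitely branching HDA
  has finitely many runs of each length, and in the spiny case each
  vertex of the execution space lies in finitely many cells.
\end{proof}

These isomorphisms commute with the maps induced by extending two
related runs to two related runs, since the two projections do.

\begin{defn}
  A map $f:X\to Y$ of spiny HDA is a {\rm functional bisimulation} if
  its graph on runs is a bisimulation. It is {\rm open} if moreover
  $\rho\equiv f(\rho)$ for every run $\rho$.
\end{defn}

Thus $f$ is open if and only if its graph is an hp-bisimulation, and
this bisimulation is then hereditary. By Proposition~\ref{cover}, a
functional bisimulation is open if and only if $\PP(f)$ is a Serre
fibration. The span in the next theorem is built by the usual unfolding
method of \cite{JNW,CS}.

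\begin{thm}\label{span}
  Two spiny HDA $X$ and $Y$ are hhp-bisimilar if and only if there is a
  span $X\leftarrow Z\to Y$ of functional bisimulations, with $Z$
  spiny, such that both induced maps of execution spaces are Serre
  fibrations.
\end{thm}

\begin{proof}
  Given a span of open maps, the images of the runs of $Z$ form an
  hhp-bisimulation. Conversely, regard an hhp-bisimulation $R$ as a set
  of runs of $X\sy Y$ closed under swaps and prefixes. Let $[\rho]$
  denote the class of $\rho\in R$ modulo swaps. A cube of $Z$ is a pair
  $([\rho],z)$, where $z$ is a cube of $X\sy Y$ starting at the end of
  $\rho$, such that $\rho$ followed by a spine of $z$ belongs to $R$.
  This condition does not depend on the representative or on the spine.
  Put
  \[d^0_e([\rho],z)=([\rho],d^0_ez),\qquad
    d^1_e([\rho],z)=([\rho\epsilon],d^1_ez),\]
  where $\epsilon$ is the edge of $z$ in direction $e$ leaving its
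  starting vertex. These are cubes of $Z$ by the two closure
  properties, and the operators commute because we work modulo swaps.
  With the class of the empty run as root, $Z$ is a spiny HDA. Its runs
  are identified with the elements of $R$, and a segment is filled in
  $Z$ if and only if it is filled in $X\sy Y$. Hence both projections
  are open.
\end{proof}

\section{Realizing coverings by bisimulations}
\label{s-real}

Let $K_0$ be a connected simplicial complex with vertex set
$V=\{1,\dots,n\}$. Let $p:K\to K_0$ be a simplicial map which is
injective on each simplex, with $K$ connected. We assume:
\begin{itemize}
\item[(E)] if $\kappa$ is a simplex of $K$, possibly empty, then every
  simplex of $K_0$ containing $p(\kappa)$ is the image of a simplex
  containing $\kappa$.
\end{itemize}
Coverings satisfy (E). For $S\subset V$, let $K_S$ be the full
subcomplex of $K$ on the vertices over $S$. We define an HDA $X_K$ in
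which every direction has the same label. Up to reindexing the
directions, it has two kinds of cubes:
\begin{itemize}
\item the simplices $\kappa$ of $K$, with directions $p(\kappa)$, the
  empty simplex being the root;
\item the triples $(S,c,A)$, with directions $A$, where
  $\varnothing\neq S\subset V$, $c$ is a component of $K_S$, and
  $A\subset V\setminus S$.
\end{itemize}
Writing $v_e$ for the vertex of $\kappa$ over $e$, and $c'$ for the
component of $K_{S\cup\{e\}}$ containing $c$, the faces are
\begin{align*}
  d^0_e\kappa&=\kappa\setminus\{v_e\},&
  d^1_e\kappa&=(\{e\},\{v_e\},p(\kappa)\setminus\{e\}),\\
  d^0_e(S,c,A)&=(S,c,A\setminus\{e\}),&
  d^1_e(S,c,A)&=(S\cup\{e\},c',A\setminus\{e\}).
\end{align*}
They commute, since $v_e$ and $v_f$ lie in one component of
$K_{\{e,f\}}$. Away from the root, a cube is determined by its starting
vertex and its directions. The identity of $K_0$ gives an HDA
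$X_{K_0}$, and there are evident maps $X_K\to X_{K_0}\to[0,1]^V$.
Placing a complex in the link of the root is an idea taken from
\cite{ZPV}. Using the components of the $K_S$ as states imitates the
residues of a chamber system \cite{Tits}.

\begin{prop}\label{realize}
  The graph of $X_K\to X_{K_0}$ on paths is a hereditary
  hp-bisimulation. For every run $\rho$ of length $n$, one has
  $\PP(X_K,\rho)\simeq K$. If $p$ is a covering, $X_K$ is a
  Cattani--Sassone system, hence spiny.
\end{prop}

\begin{proof}
  Terminations and free exchanges always lift. The start of an event
  lifts by (E) for cubes of the first kind, and trivially for the
  others. Consider an exchange $e^-f^+\to f^+e^-$ performed in
  $X_{K_0}$ by a cube $z_0$. Lift $z_0$ to a cube $z$ with
  $d^0_fz=x_{j-1}$, as for a start. The cubes $d^1_ez$ and $x_{j+1}$
  have the same directions and start at the same vertex, which is not
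  the root. So they are equal. This proves the first assertion.

  All runs of length $n$ end at the vertex $(V,K,\varnothing)$. Sending
  a chain from the root to this vertex to its first cube defines a
  monotone map $\phi$ to the poset of nonempty simplices of $K$. Fix
  such a simplex $\kappa$. Splitting $\kappa$ off the first cube is a
  monotone decreasing retraction of $\{c\mid\phi(c)\geq\kappa\}$ onto
  the poset of chains beginning with $\kappa$. The latter has a
  greatest element, in which all the remaining directions form one
  block. Hence $\phi$ is a homotopy equivalence.

  Let $p$ be a covering. Take $V$ as the set of actions and the cubes
  as transitions. If $S$ is a simplex of $K_0$, the components of $K_S$
  are the simplices over $S$. So a cube starting at the root is
  determined by its final vertex and its directions, and a vertex over
  a subset of $S$ from which this final vertex can be reached is a
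  vertex of the cube. Intermediate states are therefore unique. For
  cubes starting elsewhere this is clear. Finally, no two edges have
  the same endpoints.
\end{proof}

\begin{thm}\label{optimal}
  Let $\Phi$ be a homotopy invariant of finite connected CW complexes.
  The following are equivalent:
  \begin{enumerate}
  \item $\Phi(\PP(X,\rho))=\Phi(\PP(Y,\rho'))$ whenever $\rho$ and
    $\rho'$ are related by an hp-bisimulation between finitely
    branching spiny HDA;
  \item the same holds for hhp-bisimulations between finite
    Cattani--Sassone systems;
  \item $\Phi(K)=\Phi(K_0)$ for every finite connected covering
    $K\to K_0$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Clearly (1) implies (2), and (3) implies (1) by
  Theorem~\ref{invariance}. Assume (2). Up to homotopy equivalence, a
  finite covering of finite complexes is a covering of finite
  simplicial complexes. Apply Proposition~\ref{realize} to it and to
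  the identity of $K_0$, and restrict the bisimulation to runs.
\end{proof}

So asphericity, the sign of the Euler characteristic and the
quasi-isometry type of the fundamental group are bisimulation
invariants. The fundamental group itself and the Betti numbers are not.

Spininess cannot be weakened to the HDA paradigm.

\begin{prop}\label{flexible}
  For every finite connected simplicial complex $K_0$ with $n$
  vertices, $X_{K_0}$ is hhp-bisimilar to an HDA which satisfies the
  HDA paradigm and in which all runs of length $n$ have a contractible
  execution space.
\end{prop}

\begin{proof}
  Start with one vertex over a vertex of $K_0$. Repeat the following
  countably many times: for each nonempty simplex $\kappa$ already
  built and each simplex $A\supsetneq p(\kappa)$ of $K_0$, glue a new
  copy of $A$ along $\kappa$. The union $K$ is contractible, and it
  satisfies (E) because $K_0$ is connected. A cube of $X_K$ of positive
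  dimension is determined by the edges leaving its starting vertex, so
  the HDA paradigm holds. Apply Proposition~\ref{realize}.
\end{proof}

There are finite counterexamples too. If $K_0$ is a $2$-sphere, the
folding map $K_0\vee K_0\to K_0$ satisfies (E) and changes $\pi_2$.

\section{Detecting histories by spheres}
\label{s-test}

\begin{defn}
  A {\rm question} is a triple $q=(w,\gamma,I)$, where $w$ is a word of
  length $n$ over $\Sigma$, $\gamma$ is a gallery in
  $s_1,\dots,s_{n-1}$, and $I\subset\{1,\dots,n\}$ is an interval with
  $k=|I|\geq 2$. A run $\rho$ with word $w$ {\rm satisfies} $q$ if
  $\rho\gamma$ is defined and $I$ is filled in $\rho\gamma$.
\end{defn}

By induction on galleries, two runs with the same word have the same
history if and only if they satisfy the same questions. We now
associate a finite sculpture with a question $q$.

Label $N=\{1,\dots,n\}$ by $w$. Let $D$ be a set of $\max(0,4-k)$
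further events, and let $E=N\sqcup D$. Choose orderings
$\sigma_0,\dots,\sigma_m$ of $E$, each obtained from the preceding one
by exchanging two neighbours, as follows. The ordering $\sigma_0$ is
$1,\dots,n$ followed by $D$. First perform the exchanges of $\gamma$,
and let $J\subset N$ be the set of events which then occupy the
positions $I$. Next move the elements of $D$ to the left until they
come just after $J$.

Let $L_j\subset[0,1]^E$ be the edge path which follows $\sigma_j$. For
$1\leq j\leq m$, let $Q_j$ be the square across which $L_{j-1}$ becomes
$L_j$. Let
\[F=F_J\times[0,1]^D\]
be the face of $[0,1]^E$ spanned by the edges of $L_m$ with directions
in $J\cup D$. Here $F_J$ is a $k$-dimensional face of $[0,1]^N$. Let
$L\subset F_J$ be its spine along $\sigma_m$.

Take new events $c_1,\dots,c_{m+1}$, and identify the edge path
$c_1\dots c_{m+1}$ with the subdivided interval $[0,m+1]$. The last
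coordinate of a vertex of $[0,1]^E\times[0,m+1]$ is its \emph{level}.
Each $c_j$ and each element of $D$ receives a label of its own, outside
$\Sigma$. For a subcomplex $H\subset F$ containing $L_m\cap F$, put
\[T(H)=\bigcup_{j=0}^{m}L_j\times[j,j+1]\ \cup\
  \bigcup_{j=1}^{m}Q_j\times\{j\}\ \cup\ H\times\{m+1\}.\]
This is a sculpture with root $o=(\varnothing,0)$. Let $\tau_q$ be the
run which follows $L_0$ at level $0$ and then performs
$c_1,\dots,c_{m+1}$. It ends at $\omega=(E,m+1)$. Let $u$ and $v$ be
the first and last vertices of $F\times\{m+1\}$.

\begin{prop}\label{shape}
  One has $\Ch(T(H);o,\omega)\simeq\Ch(H)$. Moreover, the subcomplex of
  those chains which have $u$ and $v$ among the endpoints of their
  cubes is included in $\Ch(T(H);o,\omega)$ by a homotopy equivalence.
\end{prop}

\begin{proof}
  Let $T_0=\{\varnothing\}\times[0,m+1]\cup(L_m\cup H)\times\{m+1\}$.
  We obtain $T(H)$ from $T_0$ by adding squares one at a time: those of
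  $L_m\times[m,m+1]$ in the order of $L_m$, then $Q_m\times\{m\}$, then
  those of $L_{m-1}\times[m-1,m]$, and so on down to $L_0\times[0,1]$.
  Each square is attached along one of its spines, and brings one new
  vertex and two new edges.

  Let $S\subset S^+$ be one such step, the square going from $a$ to
  $b$. Let $\alpha,\beta$ be vertices of $S$. A new chain from $\alpha$
  to $\beta$ contains either the square or the two new edges, exactly
  once. Hence $\Ch(S^+;\alpha,\beta)$ is the mapping cylinder of the
  map
  \[\Ch(S;\alpha,a)\times\Ch(S;b,\beta)\longrightarrow
    \Ch(S;\alpha,\beta)\]
  which inserts the old spine. By induction, the inclusion
  $\Ch(T_0;\alpha,\beta)\subset\Ch(T(H);\alpha,\beta)$ is a homotopy
  equivalence for all vertices $\alpha,\beta$ of $T_0$.

  Since $\Ch(T_0;o,\omega)\cong\Ch(H)$, the first assertion follows.
  The subcomplex in the second assertion is the product of the chain
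  complexes of $T(H)$ for the pairs $(o,u)$, $(u,v)$ and $(v,\omega)$.
  For $T_0$, the corresponding product is the whole of
  $\Ch(T_0;o,\omega)$. We conclude by the two-out-of-three property.
\end{proof}

\begin{prop}\label{section}
  Let $\rho$ be a run of a spiny HDA $X$, with word $w$, such that
  $\rho\gamma$ is defined. Suppose that $\rho$ satisfies $q$ or that
  $H\subset L\times[0,1]^D$. Then the run $(\rho,\tau_q)$ of
  $X\sy T(H)$ has the same history as the run $\tau_q$ of $T(H)$.
\end{prop}

\begin{proof}
  Project each piece of $T(H)$ to $[0,1]^N$. The piece
  $L_j\times[j,j+1]$ becomes an edge path. Send it to the run obtained
  from $\rho$ by those swaps of $\gamma$ which have been performed up
  to step $j$. The piece $Q_j\times\{j\}$ becomes either an edge of
  this path or a square. In the latter case, send it to the square of
  $X$ which realizes the swap. The projection of $H$ is sent to the
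  cube filling $I$ in $\rho\gamma$, or, if it is just $L$, to the
  segment $I$ of $\rho\gamma$. These assignments agree on the
  intersections of the pieces in $T(H)$. They define a section of
  $X\sy T(H)\to T(H)$ taking $\tau_q$ to $(\rho,\tau_q)$. Both the
  section and the projection preserve filled segments and swaps.
\end{proof}

Define subcomplexes $G'\subset G\subset F$ as follows.
\[
\begin{array}{c|c|c|c|c}
  & G & G' & \Ch(G) & \Ch(G')\\ \hline
  k=2 & \de F & L\times[0,1]^D & S^2 & \hbox{aspherical}\\
  k=3 & \de F & \de F_J\times[0,1]^D & S^2 & \hbox{aspherical}\\
  k\geq4 & F & \de F & \hbox{a ball} & S^{k-2}
\end{array}
\]
To justify the first two rows, note that $F$ then has dimension $4$.
The complex $\Ch(G')$ is connected, since any two maximal runs of $G'$
are joined by swaps. It is a proper subcomplex of $\Ch(\de F)=S^2$, so
it has the homotopy type of a graph. Thus, in all cases, both complexes
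are connected and exactly one of them is aspherical.

\begin{nota}
  The {\rm test} associated with $q$ is $T_q=T(G)$.
\end{nota}

\begin{thm}\label{separate}
  Let $\rho,\rho'$ be runs of spiny HDA $X,Y$ with the same word and
  different histories. There is a question $q$ on this word such that
  exactly one of the runs $(\rho,\tau_q)$ of $X\sy T_q$ and
  $(\rho',\tau_q)$ of $Y\sy T_q$ is aspherical.
\end{thm}

\begin{proof}
  Among the questions satisfied by exactly one of the two runs, choose
  $q=(w,\gamma,I)$ with $k=|I|$ minimal, and then with $\gamma$ as
  short as possible. Say that $\rho$ satisfies $q$. The run
  $\rho'\gamma$ is defined, for otherwise the first swap that fails
  would give a question with a segment of length $2$ and a shorter
  gallery. So $I$ is not filled in $\rho'\gamma$.

  By Propositions~\ref{section}, \ref{cover} and \ref{shape}, the
  execution space of $(\rho,\tau_q)$ covers a complex homotopy
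  equivalent to $\Ch(G)$. It suffices to prove that the execution space
  of $(\rho',\tau_q)$ covers a complex homotopy equivalent to
  $\Ch(G')$. Put $T'=T(G')$ and
  \[C=\PP\bigl(Y\sy T',(\rho',\tau_q)\bigr).\]

  \emph{Step 1: $C$ is a covering of $\Ch(T';o,\omega)$.} The base is
  connected by Proposition~\ref{shape}. For $k=2$, apply
  Propositions~\ref{section} and \ref{cover}. For $k\geq3$, we check
  condition (2) of Proposition~\ref{cover}. Suppose that
  $(\rho',\tau_q)\delta=(\rho'\delta',\tau_q\delta)$ is defined in
  $Y\sy T'$, where $\delta'$ records the swaps of $\delta$ between two
  events of $N$. Consider a segment filled in the run $\tau_q\delta$ of
  $T'$. By Proposition~\ref{section} applied to $\rho$, the run
  $\rho\delta'$ is defined and the $\Sigma$-part of the segment is
  filled in it. Every cube of $T'$ has fewer than $k$ directions in
  $N$, so this $\Sigma$-part has length less than $k$. By minimality of
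  $k$, it is filled in $\rho'\delta'$ too, as required.

  \emph{Step 2: no run $(\eta,\tau)$ occurring in $C$ is such that
  $\tau$ passes through $u$ and $v$ and $I$ is filled in $\eta$.} Let
  $B\subset\Ch(T';o,\omega)$ be the subcomplex of chains through $u$
  and $v$. This inclusion is a homotopy equivalence by
  Proposition~\ref{shape}. Hence the inverse image $\widetilde B$ of
  $B$ in the connected covering $C$ is connected.

  Starting from $\tau_q$, move $c_1$ to the front, cross $Q_1$, move
  $c_2$ next to $c_1$, cross $Q_2$, and so on. We reach the run
  $\tau^*$ which performs $c_1,\dots,c_{m+1}$ and then follows $L_m$.
  The swaps between events of $N$ in this gallery are those of
  $\gamma$. So $(\rho'\gamma,\tau^*)$ is a vertex of $\widetilde B$.

  At any vertex $(\eta,\tau)$ of $\widetilde B$, the edges of $\eta$
  performed between $u$ and $v$ occupy the positions $I$. Along an edge
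  of $\widetilde B$, the run $\eta$ is therefore unchanged, or changed
  by a swap inside $I$ or disjoint from $I$. Since $I$ is not filled in
  $\rho'\gamma$, it is filled at no vertex of $\widetilde B$, by
  \eqref{stable}.

  \emph{Step 3: $C$ is the whole execution space of $(\rho',\tau_q)$ in
  $Y\sy T_q$.} Otherwise some run $(\eta,\tau)$ of $C$ has a segment
  filled by a cube $(y,t)$ of $Y\sy T_q$ with $t$ not in $T'$. Then $t$
  lies in $G\times\{m+1\}$, and one of its spines lies in
  $G'\times\{m+1\}$.

  We claim that all elements of $J$ are directions of $t$. For
  $k\geq3$, this holds because $G'$ contains every cube of $F$ which
  misses a direction of $J$. For $k=2$, a cube missing a direction of
  $J$ has the same projection to $F_J$ as its spine, so it lies in $G'$
  as soon as the spine does. This proves the claim.

  So $t$ starts at a vertex obtained from $u$ by performing a subset of
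  $D$. If this subset is nonempty, the vertex is not on
  $L_m\times\{m+1\}$, because $D$ comes after $J$ in $\sigma_m$. Every
  edge of $T'$ ending there then lies in $F\times\{m+1\}$. Going
  backwards, we see that $\tau$ passes through $u$. Every edge of $T'$
  leaving a vertex of $F\times\{m+1\}$ other than $v$ stays in
  $F\times\{m+1\}$, so $\tau$ also passes through $v$. The edges of
  $\eta$ between $u$ and $v$ are those named by $J$, and they form a
  spine of $y$. Thus $I$ is filled in $\eta$, contradicting Step~2.

  Steps 1 and 3 and Proposition~\ref{shape} complete the proof.
\end{proof}

\section{The homotopical characterization of bisimulation}
\label{s-main}

All the tests can be assembled into a single sculpture. Let $\E$
consist of the nonempty words over $\Sigma$, each labelled by its last
letter, together with a separate copy of $D\cup\{c_1,\dots,c_{m+1}\}$
for every question. The latter events are called \emph{private}, and
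they have pairwise distinct labels outside $\Sigma$. A word $w$ defines
an edge path of $[0,1]^\E$, whose directions are the successive
nonempty prefixes of $w$. These paths form a tree. Embed $T_q$ in
$[0,1]^\E$ by identifying $i\in N$ with the prefix of length $i$ of the
word of $q$.

\begin{nota}
  The {\rm universal test} $U\subset[0,1]^\E$ is the union of this tree
  and of all the $T_q$. It depends only on $\Sigma$.
\end{nota}

\begin{defn}
  A bisimulation {\rm respects asphericity} if two related runs are
  always both aspherical or both not aspherical.
\end{defn}

We now come to the main result.

\begin{thm}\label{main}
  For spiny HDA $X$ and $Y$ over $\Sigma$, the following are
  equivalent:
  \begin{enumerate}
  \item $X$ and $Y$ are hp-bisimilar;
  \item for every spiny $T$ over an alphabet containing $\Sigma$, there
    is a bisimulation between $X\sy T$ and $Y\sy T$ under which related
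    runs have execution spaces with homeomorphic universal covers;
  \item there is a bisimulation between $X\sy U$ and $Y\sy U$ which
    respects asphericity.
  \end{enumerate}
  If $X$ and $Y$ are finitely branching, they are also equivalent to:
  \begin{enumerate}
  \item[(4)] for every finite sculpture $T$, there is a bisimulation
    between $X\sy T$ and $Y\sy T$ which respects asphericity.
  \end{enumerate}
  Moreover, (1) implies that $X\sy T$ and $Y\sy T$ are hp-bisimilar. So
  hp-bisimilarity is the coarsest equivalence which is preserved by the
  operations $-\sy T$ and implies the existence of a bisimulation
  respecting asphericity.
\end{thm}

\begin{proof}
  Given an hp-bisimulation $R$, relate $(\rho,\tau)$ to $(\rho',\tau)$
  when $(\rho,\rho')\in R$. This is a bisimulation between $X\sy T$ and
  $Y\sy T$, contained in $\equiv$ by \eqref{congr}. By
  Proposition~\ref{inside}, the two products are hp-bisimilar. By
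  Theorem~\ref{invariance}, (2) holds. Clearly (2) implies (3) and (4).

  We need two properties of $U$. First, a cube of $U$ whose final
  vertex is in $T_q$ lies in $T_q$. Indeed, either this vertex involves
  a private event of $q$, or it involves no private event at all; in
  the second case the cube is a vertex or an edge of the path of $w$.
  Therefore $(\rho,\tau_q)$ has the same execution space in $X\sy U$ as
  in $X\sy T_q$. Second, a word over $\Sigma$ is the word of exactly
  one run of $U$, which lies in the tree. Since private labels are
  distinct, $\tau_q$ is also the only run of $U$ with its word.

  Assume (3). Restricting the bisimulation to runs with words over
  $\Sigma$ gives a bisimulation $R$ between $X$ and $Y$. Let
  $(\rho,\rho')\in R$, and let $q$ be a question on their common word.
  Extend $\rho$ by private events to $(\rho,\tau_q)$. The only
  extension of $\rho'$ with the same word is $(\rho',\tau_q)$, so these
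  two runs are related. Hence both or neither are aspherical. By
  Theorem~\ref{separate}, $\rho\equiv\rho'$. Proposition~\ref{inside}
  gives (1).

  Finally, assume (4), with $X$ and $Y$ finitely branching. Let
  $U_n\subset U$ be the union of the paths of the words of all runs of
  $X$ and $Y$ of length at most $n$, and of one test given by
  Theorem~\ref{separate} for each pair of such runs with the same word
  and different histories. It is finite. The preceding argument,
  applied to $U_n$, gives a relation $R_n\subset{\equiv}$ on runs of
  length at most $n$ which satisfies the conditions of a bisimulation
  below length $n$. There are finitely many pairs of runs of each
  length. So some subsequence of $(R_n)$ is eventually constant in each
  length, and its limit is a bisimulation contained in $\equiv$.
\end{proof}

The same tests yield an analogue of Whitehead's theorem.

\begin{thm}\label{whitehead}
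  Let $f:X\to Y$ be a functional bisimulation between spiny HDA. The
  following are equivalent:
  \begin{enumerate}
  \item $f$ is open, that is, its graph is an hhp-bisimulation;
  \item $\PP(f)$ is a covering;
  \item $\PP(f)$ is a Serre fibration;
  \item for every spiny $T$, the map $\PP(f\sy T)$ induces isomorphisms
    on $\pi_n$ for all $n\geq2$ and all base points;
  \item for every finite sculpture $T$, a run of $X\sy T$ is aspherical
    if and only if its image in $Y\sy T$ is.
  \end{enumerate}
\end{thm}

\begin{proof}
  The first three conditions are equivalent by Proposition~\ref{cover},
  applied to each component. If they hold, $\PP(f\sy T)$ is a covering
  on each component, by \eqref{congr} and Proposition~\ref{cover}. This
  gives (4), and (4) implies (5). If (5) holds, then
  $\rho\equiv f(\rho)$ for every run $\rho$ by Theorem~\ref{separate}.
\end{proof}

\section{Bisimilarity and model structures}
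\label{s-model}

Theorem~\ref{whitehead} involves homotopy groups one component at a
time. One might hope to go further, in the spirit of \cite{G2,G3}, and
to make bisimilarity the relation of weak equivalence of a model
structure. The idempotence of nondeterministic choice prevents this.
The proof uses Freyd's cardinality argument, by which a small complete
category is a preorder.

\begin{thm}\label{nogo}
  Let $\K$ be the category of HDA over $\Sigma$, or its full
  subcategory of spiny HDA. There is no model structure on $\K$ such
  that hhp-bisimilar objects are isomorphic in $\Ho(\K)$ and objects
  which are isomorphic in $\Ho(\K)$ are bisimilar.
\end{thm}

\begin{proof}
  Suppose that there is one. Let $X$ be an object of $\K$ whose runs
  have bounded length, and let $A$ be a cofibrant replacement of $X$.
  Since $A$ is bisimilar to $X$, its runs have bounded length too. So
  no nonempty run of $A$ returns to the root.

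  For a nonempty set $\Lambda$, the coproduct $\bigvee_\Lambda A$ in
  $\K$ is obtained by identifying the roots of $\Lambda$ copies of $A$.
  A nonempty path cannot return to the root, since applying $\lin$
  would give such a run. Hence it stays in one copy. Extensions and
  adjacencies of its image in $A$ lift to that copy, so the graph of
  the folding map $\bigvee_\Lambda A\to A$ is a hereditary
  hp-bisimulation of paths. Therefore $\bigvee_\Lambda A\cong X$ in
  $\Ho(\K)$. Since $A$ is cofibrant, this coproduct is also a coproduct
  in $\Ho(\K)$. The set $M$ of endomorphisms of $X$ in $\Ho(\K)$ is
  thus in bijection with $M^\Lambda$ for every nonempty $\Lambda$.
  Taking $\Lambda=M$ shows that $M$ is a singleton.

  Choose $a\in\Sigma$, and let $X$ and $Y$ be the trees $aa+a$ and
  $aa$. There are maps $X\to Y$ and $Y\to X$. By the above, they are
  inverse to each other in $\Ho(\K)$. But $X$ and $Y$ are not
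  bisimilar, because only $X$ can stop after one action.
\end{proof}

\end{document}
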